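\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[british]{babel}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\bZ}{\mathbb{Z}}

\title{On sequentially uniform $1$-factorisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2005, Dinitz, Dukes and Stinson conjectured that, for every list $T\neq(4,4,4)$ of even cycle lengths with sum $n$, the edges of $K_n$ can be split into perfect matchings and these arranged in a circle so that any two neighbours form cycles with exactly the lengths in $T$. We prove their conjecture, for every $n$, whenever all cycles have the same length and this length is divisible by four. In particular, we settle the case of $4$-cycles, for which their construction covers $O(\sqrt{x})$ orders up to $x$. We also prove a composition theorem which yields lists with different cycle lengths. The proofs are constructive. The conjecture remains open in general.
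\end{abstract}

\section{Introduction}

Let $n\ge 4$ be even. A \emph{$1$-factorisation} of the complete graph $K_n$ is a set of $n-1$ perfect matchings which together contain each edge once. Any two of these matchings form a spanning union of even cycles, and the multiset of the lengths of these cycles is the \emph{type} of the pair. Accordingly, a \emph{type of order $n$} is a multiset of even integers, each at least $4$, with sum $n$. We write $(\ell^m)$ for the type consisting of $m$ copies of $\ell$.

A $1$-factorisation is \emph{uniform} if all its pairs have the same type. This is a very strong requirement. For the type $(n)$, existence for all even $n$ is the perfect $1$-factorisation conjecture of Kotzig~\cite{Kot}. It holds when $n-1$ is prime~\cite{Kot} and when $n/2$ is prime~\cite{And}, and no further infinite family of orders is known. At the other extreme, Cameron~\cite{Cam} showed that all pairs can have type $(4^{n/4})$ only if $n$ is a power of two.

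Dinitz, Dukes and Stinson~\cite{DDS} proposed to constrain only consecutive matchings. A $1$-factorisation is \emph{sequentially uniform of type $T$} if it has a cyclic ordering in which every two consecutive matchings have type $T$. If one exists, we say that $T$ is \emph{realisable}. They found that $(4,4,4)$ is not realisable, and conjectured that there is no other exception.

\begin{conj}[Dinitz, Dukes and Stinson~\cite{DDS}]\label{conj:DDS}
Every type other than $(4,4,4)$ is realisable.
\end{conj}

They verified this by computer for $n\le 24$, and proved it for the type $(n)$ for every even $n$. Using a product construction, they also realised $(4^{n/4})$ when $n=2^t r$ with $r$ odd and $t\ge 2+\lceil\log_2 r\rceil$. Only $O(\sqrt{x})$ integers $n\le x$ have this form. We are not aware of later progress on the conjecture.

Conjecture~\ref{conj:DDS} strengthens the bipartite case of the Oberwolfach problem. Indeed, if we discard one matching of a sequentially uniform $1$-factorisation and group the others into consecutive pairs, we decompose $K_n$ minus a perfect matching into $2$-factors of type $T$. Such decompositions exist for all types, by results of H\"aggkvist~\cite{Hag} and of Bryant and Danziger~\cite{BD}. There, each matching has to fit a single partner. Here it has to fit two, so the conditions cannot be separated into independent pairs.

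\subsection{Main results}

Our first result proves Conjecture~\ref{conj:DDS} for cycles of equal length divisible by four.

\begin{theorem}\label{thm:main}
Let $\ell$ be a positive multiple of $4$ and let $m\ge1$, with $(\ell,m)\neq(4,3)$. Then $K_{\ell m}$ has a sequentially uniform $1$-factorisation of type $(\ell^m)$.
\end{theorem}

Together with the non-existence result from~\cite{DDS}, this settles the case of $4$-cycles: the type $(4^m)$ is realisable if and only if $m\neq 3$.

Our second result combines realisable types into larger ones. Unions of types are taken with multiplicity.

\begin{theorem}\label{thm:sum}
Let $m\ge 2$ be even and let $T_1,\dots,T_m$ be realisable types of the same order, all of whose entries are divisible by $4$. Then $T_1\cup\dots\cup T_m$ is realisable.
\end{theorem}

For example, the two theorems show that $(4^{2a})\cup(8^{b})$ is realisable whenever $a+b$ is positive and even. We stress that we do not prove the whole of Conjecture~\ref{conj:DDS}. In particular, our results say nothing about types with an entry congruent to $2$ modulo $4$.

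We now outline the proofs. For an odd number of cycles, we split the vertices into four copies of an abelian group. Each matching is built from reflections $x\mapsto c-x$, as in the classical constructions behind~\cite{And,Kot}. For a matching that runs between the copies, we choose its two reflections so that their parameters move in opposite directions. The type of a pair of such matchings then hardly depends on which ones we take, and so they can be ordered almost freely. The matchings that run inside the copies have far fewer possible neighbours. Finding neighbours for all of them amounts to finding a linear forest in an auxiliary graph.

For an even number of cycles, we start from a $1$-factorisation of type $(4^m)$ and blow up its vertices. This is a product construction in the spirit of~\cite{DDS}, and we describe it using permutation voltages (see~\cite{GT}). The same cancellation of parameters lets us attach an arbitrary permutation to each $4$-cycle, which is how different lengths arise.

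\section{Notation, organisation and basic concepts}

\subsection{Notation}
We write $[m]=\{1,\dots,m\}$. A \emph{linear forest} is a graph whose components are paths, where a single vertex counts as a path. We identify a perfect matching with the involution that sends each vertex to its partner. Note that two edge-disjoint perfect matchings commute if and only if all cycles in their union have length $4$.

\subsection{Organisation of the paper}
The next subsection introduces lifts of matchings. In Section~\ref{sec:odd} we treat an odd number of cycles. In Section~\ref{sec:even} we prove Theorem~\ref{thm:sum} and complete the proof of Theorem~\ref{thm:main}. Section~\ref{sec:remarks} contains some open problems.

\subsection{Basic concepts}

\begin{defin}[Lift and holonomy]
Let $V$ and $X$ be finite sets. The \emph{fibre} above $v\in V$ is $\{v\}\times X$. A \emph{lift} of a perfect matching $F$ of $V$ is a perfect matching of $V\times X$ which, for each $uv\in F$, matches the fibre above $u$ to the fibre above $v$. Thus it assigns to each edge of $F$ a bijection between two fibres.

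Suppose that $F$ and $F'$ are edge-disjoint perfect matchings, that a lift of each is given, and that $v_1v_2v_3v_4$ is a cycle in $F\cup F'$. Composing the four bijections along this cycle gives a permutation of the fibre above $v_1$, which we call the \emph{holonomy} of the cycle.
\end{defin}

Changing the starting vertex or the direction does not change the cycle type of the holonomy. Each application of the holonomy uses four edges, which gives the following.

\begin{observation}\label{obs:hol}
The cycles formed by the two lifts above $v_1v_2v_3v_4$ correspond to the cycles of the holonomy. A cycle of length $j$ of the holonomy corresponds to a cycle of length $4j$.
\end{observation}

\section{An odd number of cycles}\label{sec:odd}

The aim of this section is the following result.

\begin{prop}\label{prop:odd}
Let $q\ge 1$ and let $m\ge 1$ be odd, with $qm\neq 3$. Then $((4q)^m)$ is realisable.
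\end{prop}

The assumption $qm\ne3$ is not needed before Section~\ref{sec:order}. Write $q=kr$, where $k$ is a power of two (possibly $k=1$) and $r$ is odd, and put
\[
p:=rm,\qquad A:=\bZ_k\times\bZ_p .
\]
Then $p$ is odd and $|A|=qm$. Fix an element $g\in\bZ_p$ of order $r$, and note that $-g$ and $\pm 2g$ have order $r$ too. We call $(i,y)\in A$ \emph{good} if $y$ has order $r$ and either $k=1$ or $i$ is odd. Every good element has order $q$. Two edge-disjoint perfect matchings are \emph{compatible} if they have type $((4q)^m)$.

\subsection{The matchings}

Our vertex set consists of four disjoint copies $V_0,V_1,V_2,V_3$ of $A$. For $c\in A$, let $E_{ij}(c)$ be the set of edges joining $x\in V_i$ to $c-x\in V_j$, over all $x\in A$. If $i=j$, we omit those $x$ with $2x=c$. For fixed $i\le j$, the sets $E_{ij}(c)$ partition the edges between $V_i$ and $V_j$, or the edges inside $V_i$ if $i=j$.

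We use three kinds of \emph{crossing} matchings, namely
\[
\alpha(c,d):=E_{01}(c)\cup E_{23}(d),\quad
\beta(c,d):=E_{02}(c)\cup E_{13}(d),\quad
\gamma(c,d):=E_{03}(c)\cup E_{12}(d).
\]
In each case we call $c+d$ the \emph{total} of the matching. The \emph{inner} matching $I(c,d)$ consists of
\[
E_{00}(c)\cup E_{11}(d)\cup E_{22}(-d)\cup E_{33}(-c)
\]
and the following \emph{links}. Each $x\in V_0$ with $2x=c$ is joined to $-x\in V_3$, and each $y\in V_1$ with $2y=d$ is joined to $-y\in V_2$. The links cover exactly the vertices missed by the other edges, so $I(c,d)$ is a perfect matching. All links belong to $\gamma(0,0)$.

\begin{lemma}\label{lem:comp}
The following pairs are compatible.
\begin{enumerate}[label=\rm(\roman*)]
\item Two crossing matchings of different kinds whose totals differ by a good element.
\item $I(c,d)$ and $\alpha(a,a')$, provided that $c+d-2a$ and $-c-d-2a'$ are good.
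\item $I(c,d)$ and $\beta(b,b')$, provided that $c-d-2b$ and $d-c-2b'$ are good.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The two matchings are lifts of the two perfect matchings of a $4$-cycle on $\{0,1,2,3\}$. Their holonomy is a composition of four reflections. For $\alpha(a,a')$ and $\beta(b,b')$ it is
\[
x\mapsto a-x\mapsto b'-a+x\mapsto a'-b'+a-x\mapsto x+(b+b')-(a+a'),
\]
and the other cases are symmetric. A translation by a good element has $m$ cycles of length $q$, so Observation~\ref{obs:hol} applies.

(ii) Let $H$ be the subgraph of $I(c,d)\cup\alpha(a,a')$ induced by $V_0\cup V_1$. Label both ends of each edge of $E_{01}(a)$ by its end in $V_0$. Then edges inside $V_0$ join the labels $x$ and $c-x$, and edges inside $V_1$ join the labels $x$ and $2a-d-x$. Hence the components of $H$ correspond to the orbits of the group generated by these two reflections. The orbits are the sets
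\[
(x+G)\cup(c-x+G),\qquad\text{where } G:=\langle c+d-2a\rangle .
\]
Since $|G|=q$ and $A/G$ has odd order $m$, exactly one coset satisfies $x+G=c-x+G$. So $H$ has one component $P$ with $2q$ vertices, and all its other components have $4q$ vertices.

The vertices of degree one in $H$ are the ends of links, and there are exactly two of them. Indeed, if $k=1$, then each of the equations $2x=c$ and $2y=d$ has one solution. If $k\ge2$, then the first coordinate of $c+d$ is odd, so one of the equations has two solutions and the other has none. The label $x$ of such a vertex satisfies $2x=c$ or $2x=2a-d$. In either case $2x\in c+G$, so the vertex lies in $P$. It follows that $P$ is a path and that all other components of $H$ are cycles.

In the same way, $V_2\cup V_3$ induces cycles of length $4q$ and one path $P'$ with $2q$ vertices. The two links join the ends of $P$ to the ends of $P'$, which gives one more cycle of length $4q$.

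(iii) Apply the argument for (ii) to the sets $V_0\cup V_2$ and $V_1\cup V_3$. Again, every link runs between these two sets.
\end{proof}

\subsection{The factorisation}\label{sec:fact}

Let $\mu$ be a permutation of $\bZ_p$, to be specified later. For $i\in\bZ_k$ and $s\in\bZ_p$, define
\begin{align*}
I_{i,s}&:=I\big((i,s),\,(i+1,\mu(s))\big),\\
\alpha_{i,s}&:=\alpha\big((i,\tfrac{s-g}{2}),\,(1-i,\tfrac{-s-g}{2})\big),\\
\beta_{i,s}&:=\beta\big((i,\tfrac{s+g}{2}),\,(1-i,\tfrac{g-s}{2})\big),\\
\gamma_{i,s}&:=\gamma\big((i,s),\,(-i,-s)\big)\qquad\text{for }(i,s)\neq(0,0).
\end{align*}
If $k\ge2$, we make one alteration: we interchange the second arguments of $\alpha_{0,0}$ and $\alpha_{1,0}$, and call these two matchings \emph{special}. If $k=1$, no matching is special and we drop the index $i$.

In each of the four families, each argument takes every value in $A$ exactly once, except that $\gamma(0,0)$ is missing. The edges of $\gamma(0,0)$ are used as links, once each. For instance, the edge from $x\in V_0$ to $-x\in V_3$ lies in the unique inner matching with first argument $2x$. We have therefore defined a $1$-factorisation of $K_{4qm}$.

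The totals are $(1,-g)$ for the non-special matchings of kind $\alpha$, they are $(0,-g)$ and $(2,-g)$ for the special ones, $(1,g)$ for kind $\beta$, and $0$ for kind $\gamma$. Lemma~\ref{lem:comp} now gives the following.
\begin{enumerate}[label=\rm(C\arabic*)]
\item\label{C1} For all $i,j,s$, the matching $I_{i,s}$ is compatible with $\alpha_{j,s+\mu(s)}$ and with $\beta_{j,s-\mu(s)}$.
\item\label{C2} Every matching of kind $\gamma$ is compatible with every matching of kind $\beta$ and with every non-special matching of kind $\alpha$.
\item\label{C3} Every matching of kind $\beta$ is compatible with every matching of kind $\alpha$ if $k=1$, and with both special matchings if $k\ge2$.
\end{enumerate}
To check~\ref{C1}, note that the two elements in Lemma~\ref{lem:comp}(ii) have second coordinate $g$, and those in Lemma~\ref{lem:comp}(iii) have second coordinate $-g$. If $k\ge2$, then all four have odd first coordinate, also for the special matchings.

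\subsection{Ordering the matchings}\label{sec:order}

When $k=1$, property~\ref{C1} offers each inner matching $I_s$ just two neighbours. It would be ideal if $s+\mu(s)$ and $s-\mu(s)$ were both permutations of $\bZ_p$. This is the toroidal queens problem, which has no solution when $3\mid p$, by a theorem of P\'olya~\cite{Pol}. The following substitute is enough for us.

Given $\mu$, let $B_\mu$ be the bipartite graph on two copies of $\bZ_p$ which has, for each $s\in\bZ_p$, an edge joining $s+\mu(s)$ in the first copy to $s-\mu(s)$ in the second. As $p$ is odd, the two ends determine $s$, so there are no parallel edges.

\begin{lemma}\label{lem:mu}
Let $p=3t$ with $t\ge3$ odd. There is a permutation $\mu$ of $\bZ_p$ such that $B_\mu$ is a linear forest with an isolated vertex on each side.
\end{lemma}

\begin{proof}
Choose $L\in\{t,t+1\}$ with $L\not\equiv1\pmod 3$, and let
\[
\mu(s):=\begin{cases}2s+2&\text{if }0\le s\le L-2,\\ 0&\text{if }s=L-1,\\ 2s&\text{if }L\le s\le p-1.\end{cases}
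\]
This is a permutation, because $2$ is invertible modulo $p$.

In the three cases, the sum $s+\mu(s)$ equals $3s+2$, $L-1$ and $3s$, respectively. The sums of the first kind are distinct, since $L-1\le t$. Those of the third kind take each value at most twice, since $p-L\le 2t$, and they take some value twice, since $p-L>t$. Only sums of the third kind are divisible by $3$. Hence the maximum degree on the first side is exactly two.

The differences $s-\mu(s)$ are $-2,\dots,-L$ in the first case, $-(p-L+1)$ in the second, and $-L,\dots,-(p-1)$ in the third. We have $L<p-L+1\le p-1$. So exactly two vertices on the second side have degree two, and the others have degree at most one. One of the two is incident with the edges $s=L-2$ and $s=L$, and the other with the edges $s=L-1$ and $s=p-L+1$.

A cycle would have to consist of these four edges. Among them, only $s=L$ and $s=p-L+1$ have sums divisible by $3$, so these two sums would be equal. This means that $t$ divides $2L-1$, which is impossible because $2L-1=2t\pm1$. Thus $B_\mu$ is a linear forest. It has $p$ edges, and each side has $p$ vertices including one of degree two. So each side also has an isolated vertex.
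\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:odd}]
We will build a linear forest $B$ whose vertices are the $2qm$ matchings of kinds $\alpha$ and $\beta$. Its edges will be the $qm$ inner matchings, each joining two matchings with which it is compatible. Such a forest has $qm$ components. We will list them as directed paths $P_1,\dots,P_{qm}$ so that
\begin{enumerate}[label=\rm(F\arabic*)]
\item\label{F1} the last vertex of $P_{qm}$ is compatible with the first vertex of $P_1$; and
\item\label{F2} for $1\le j<qm$, neither the last vertex of $P_j$ nor the first vertex of $P_{j+1}$ is special.
\end{enumerate}
This suffices. Write down the vertices and edges of $P_1,\dots,P_{qm}$ in order, and put one of the $qm-1$ matchings of kind $\gamma$ into each of the $qm-1$ gaps between the paths. By~\ref{C2}, \ref{F1} and~\ref{F2}, any two cyclically consecutive matchings are compatible.

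\medskip
\noindent\emph{Case 1: $k=1$ and $3\nmid p$.} Take $\mu(s)=2s$, and let $I_s$ join $\alpha_{3s}$ to $\beta_{-s}$, as allowed by~\ref{C1}. Then $B$ is a perfect matching. Direct each edge towards its end of kind $\beta$, and list the edges in any order. Now~\ref{F1} follows from~\ref{C3}, and~\ref{F2} is trivial.

\medskip
\noindent\emph{Case 2: $k=1$ and $3\mid p$.} Since $p=qm\neq3$, we may take $\mu$ from Lemma~\ref{lem:mu}. Let $I_s$ join $\alpha_{s+\mu(s)}$ to $\beta_{s-\mu(s)}$, so that $B$ is a copy of $B_\mu$. Let $P_1$ be an isolated vertex of kind $\alpha$, let $P_{qm}$ be an isolated vertex of kind $\beta$, and list the other components arbitrarily. Again~\ref{F1} follows from~\ref{C3}, and~\ref{F2} is trivial.

\medskip
\noindent\emph{Case 3: $k\ge2$.} Take $\mu(s)=-2s$. By~\ref{C1}, for each $s\in\bZ_p$ we can form the path
\[
\alpha_{0,-s},\ I_{0,s},\ \alpha_{1,-s},\ I_{1,s},\ \dots,\ \alpha_{k-1,-s},\ I_{k-1,s},\ \beta_{j(s),3s}
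\]
with $j(s)\in\{0,1\}$. The map $s\mapsto3s$ takes each value at most three times. So we can choose the indices $j(s)$ in such a way that every matching of kind $\beta$ lies on at most two of these paths. Their union, together with the unused matchings of kind $\beta$, is a linear forest $B$.

At most $p$ of the $kp$ matchings of kind $\beta$ are used, so one of them is isolated. Let this be $P_{qm}$. Let $P_1$ be the component with end $\alpha_{0,0}$, directed away from this end, and list the other components arbitrarily. Then~\ref{F1} holds by~\ref{C3}. The other special matching $\alpha_{1,0}$ has degree two in $B$, so~\ref{F2} holds as well.
\end{proof}

\section{Combining types -- Proofs of Theorems~\ref{thm:main} and~\ref{thm:sum}}\label{sec:even}

\subsection{The base factorisation}

We need a $1$-factorisation of type $(4^m)$ with one additional property.

\begin{lemma}\label{lem:base}
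For every even $m\ge 2$, the graph $K_{4m}$ has a sequentially uniform $1$-factorisation of type $(4^m)$ in which some three consecutive matchings form $m$ disjoint copies of $K_4$.
\end{lemma}

\begin{proof}
We use induction on $m$. We first find a $1$-factorisation of $K_{2m}$ and a cyclic sequence in which
\begin{itemize}
\item each of its matchings occurs exactly twice,
\item consecutive terms commute (they may be equal), and
\item some matching occurs twice in succession.
\end{itemize}
If $m\neq6$, then $(4^{m/2})$ is realisable. This follows from Proposition~\ref{prop:odd} if $m/2$ is odd, and by induction if $m/2$ is even. We obtain the sequence by repeating each term of the cyclic ordering.

If $m=6$, we take the $1$-factorisation of $K_{12}$ from Section~\ref{sec:fact} with $q=1$, $p=3$ and $\mu(s)=s$. By~\ref{C1}--\ref{C3}, the following sequence has the required properties:
\begin{gather*}
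\alpha_0,I_0,I_0,\alpha_0,\ \beta_0,\beta_0,\ \alpha_2,I_1,I_1,\alpha_2,\ \beta_1,\beta_1,\\
\alpha_1,I_2,I_2,\alpha_1,\ \gamma_1,\gamma_1,\ \beta_2,\beta_2,\ \gamma_2,\gamma_2 .
\end{gather*}

Now consider the vertex set $V(K_{2m})\times\bZ_2$. For each matching $F$ in the sequence and each $\varepsilon\in\bZ_2$, define
\[
F^{\varepsilon}(v,x):=(F(v),x+\varepsilon),\qquad\text{and let}\qquad W(v,x):=(v,x+1).
\]
These matchings form a $1$-factorisation of $K_{4m}$. The matching $W$ commutes with all of them. Moreover, $F^\varepsilon$ commutes with $(F')^{\varepsilon'}$ whenever $F$ commutes with $F'$.

Replace the two occurrences of each $F$ in the sequence by $F^0$ and $F^1$. For one $F$ that occurs twice in succession, insert $W$ between $F^0$ and $F^1$. Consecutive matchings are now edge-disjoint and commute, so they have type $(4^m)$. Finally, $F^0\cup W\cup F^1$ has one copy of $K_4$ above each edge of $F$.
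\end{proof}

\subsection{Proof of Theorem~\ref{thm:sum}}

Let $4q$ be the common order of the types $T_i$, and put $T:=T_1\cup\dots\cup T_m$. For each $i\in[m]$, fix a permutation $\pi_i$ of $\bZ_q$ whose cycle lengths are the entries of $T_i$ divided by $4$.

Take the $1$-factorisation from Lemma~\ref{lem:base}, on a vertex set $V$, and delete the middle one of the three matchings that form copies of $K_4$. This leaves a cyclic sequence $F_1,\dots,F_{4m-2}$, which we number so that $F_1$ and $F_2$ are the other two of these three. The union $F_1\cup F_2$ has one $4$-cycle in each copy of $K_4$. Thus all consecutive pairs still have type $(4^m)$. We will construct a $1$-factorisation of the complete graph on $V\times\bZ_q$.

\medskip
\noindent\emph{Step 1: lifting the sequence.} For odd $j$, let $\hat F_j$ be the lift of $F_j$ in which all bijections are the identity.

Let $j$ be even. The $4$-cycles of $F_{j-1}\cup F_j$ split the $2m$ edges of $F_j$ into pairs, and so do the $4$-cycles of $F_j\cup F_{j+1}$. The union of two perfect matchings is bipartite. Hence there is a set of $m$ edges of $F_j$ which contains exactly one edge of each of these pairs. Define $\hat F_j$ by assigning $\pi_1,\dots,\pi_m$ to these $m$ edges, in either direction, and the identity to the others.

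The sequence has even length, so every consecutive pair has one odd and one even index. Its $m$ cycles therefore have holonomies with the cycle types of $\pi_1,\dots,\pi_m$, once each. By Observation~\ref{obs:hol}, the two lifts have type $T_i$ above one of these cycles for each $i\in[m]$. In particular, they have type $T$.

\medskip
It remains to expand each pair $\hat F_{2j-1},\hat F_{2j}$ into a longer sequence of perfect matchings which starts with $\hat F_{2j-1}$, ends with $\hat F_{2j}$, and has all its consecutive pairs of type $T$. We do this so that the sequences together use each edge once.

\medskip
\noindent\emph{Step 2: expanding the first pair.} Consider one of the copies of $K_4$. On the $4q$ vertices above it, $\hat F_1$ and $\hat F_2$ have type $T_i$ for some $i$. Let $M_1,\dots,M_{4q-1}$ be a sequentially uniform $1$-factorisation of type $T_i$, in cyclic order. The pair $M_1,M_{4q-1}$ has type $T_i$ as well. So we can place this $1$-factorisation on our $4q$ vertices in such a way that $M_1$ agrees with $\hat F_1$ and $M_{4q-1}$ agrees with $\hat F_2$.

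Do this for every copy of $K_4$, and take unions term by term. We obtain a sequence of $4q-1$ perfect matchings from $\hat F_1$ to $\hat F_2$ whose consecutive pairs have type $T$. They partition the edges inside the fibres and the edges above the copies of $K_4$.

\medskip
\noindent\emph{Step 3: expanding the other pairs.} Let $2\le j\le 2m-1$, and consider a cycle $v_1v_2v_3v_4$ of $F_{2j-1}\cup F_{2j}$ with $v_1v_2,v_3v_4\in F_{2j-1}$. For this step only, relabel the four fibres so that the two lifts act as the identity along $v_1\to v_2\to v_3\to v_4$. Let $\pi$ be the bijection from the fibre above $v_4$ to the fibre above $v_1$, which is then the holonomy. For $a,b\in\bZ_q$, define matchings $X_a$ and $Y_b$ by
\[
\begin{array}{lll}
X_a:& (v_1,x)\sim(v_2,x+a),& (v_3,x)\sim(v_4,x-a),\\[2pt]
Y_b:& (v_2,x)\sim(v_3,x+b),& (v_4,x)\sim(v_1,\pi(x-b)).
\end{array}
\]
These $2q$ matchings partition the edges above the cycle. Moreover, $X_0$ agrees with $\hat F_{2j-1}$ and $Y_0$ agrees with $\hat F_{2j}$. The holonomy of $X_a$ and $Y_b$ is
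\[
x\mapsto\pi(x+a+b-a-b)=\pi(x),
\]
whatever $a$ and $b$ are. Hence all consecutive pairs in the sequence
\[
X_0,\ Y_1,\ X_1,\ Y_2,\ \dots,\ Y_{q-1},\ X_{q-1},\ Y_0
\]
have the same type as $X_0$ and $Y_0$. Taking unions over the $m$ cycles, term by term, gives a sequence of $2q$ perfect matchings from $\hat F_{2j-1}$ to $\hat F_{2j}$ whose consecutive pairs have type $T$. They partition the edges above $F_{2j-1}\cup F_{2j}$.

\medskip
Now concatenate the sequences from Steps~2 and~3 for $j=1,\dots,2m-1$. The resulting $(4q-1)+2q(2m-2)=4qm-1$ matchings form a $1$-factorisation of $K_{4qm}$. Where two sequences meet, including the point where the cyclic order closes, the pair is $\hat F_{2j},\hat F_{2j+1}$ with indices modulo $4m-2$. This pair has type $T$ by Step~1. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Write $\ell=4q$, and suppose first that $m$ is odd. Proposition~\ref{prop:odd} applies unless $qm=3$. The case $(q,m)=(1,3)$ is excluded by assumption. In the case $(q,m)=(3,1)$ we use the perfect $1$-factorisation of $K_{12}$, which exists because $11$ is prime~\cite{Kot}.

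In particular, the type $(\ell)$ is realisable. If $m$ is even, we may therefore apply Theorem~\ref{thm:sum} with $T_1=\dots=T_m=(\ell)$. \qed

\section{Concluding remarks}\label{sec:remarks}

Divisibility by four is built into the construction of Section~\ref{sec:odd}. A cycle that alternates between edges inside the sets $V_i$ and edges of a crossing matching repeats its pattern every four steps. Lengths congruent to $2$ modulo $4$ thus seem to need another idea, and the first case to consider is the following.

\begin{problem}
Prove that $(6^m)$ is realisable for every $m\ge1$.
\end{problem}

It would also be interesting to prove Conjecture~\ref{conj:DDS} for all types whose entries are divisible by $4$. Step~3 in the proof of Theorem~\ref{thm:sum} shows that matchings running between four sets of equal size can be given any such type. The difficulty lies with the matchings that run inside these sets.

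\begin{thebibliography}{9}

\bibitem{And} B.~A. Anderson, \emph{Finite topologies and Hamiltonian paths}, J. Combin. Theory Ser. B \textbf{14} (1973), 87--93.

\bibitem{BD} D. Bryant and P. Danziger, \emph{On bipartite $2$-factorizations of $K_n-I$ and the Oberwolfach problem}, J. Graph Theory \textbf{68} (2011), 22--37.

\bibitem{Cam} P.~J. Cameron, \emph{Minimal edge-colourings of complete graphs}, J. London Math. Soc. (2) \textbf{11} (1975), 337--346.

\bibitem{DDS} J.~H. Dinitz, P. Dukes and D.~R. Stinson, \emph{Sequentially perfect and uniform one-factorizations of the complete graph}, Electron. J. Combin. \textbf{12} (2005), R1.

\bibitem{GT} J.~L. Gross and T.~W. Tucker, \emph{Topological graph theory}, Wiley, New York, 1987.

\bibitem{Hag} R. H\"aggkvist, \emph{A lemma on cycle decompositions}, Ann. Discrete Math. \textbf{27} (1985), 227--232.

\bibitem{Kot} A. Kotzig, \emph{Hamilton graphs and Hamilton circuits}, Theory of Graphs and its Applications (Proc. Sympos. Smolenice, 1963), Prague, 1964, 63--82.

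\bibitem{Pol} G. P\'olya, \emph{\"Uber die ``doppelt-periodischen'' L\"osungen des $n$-Damen-Problems}, in: W. Ahrens, Mathematische Unterhaltungen und Spiele, vol.~2, Teubner, Leipzig, 1918, 364--374.

\end{thebibliography}

\end{document}
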